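\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools,tikz-cd,enumitem}
\usepackage[a4paper,margin=3.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pt}{\mathbf{1}}
\newcommand{\scube}{\square_{\Z}}
\newcommand{\GSp}{\mathbf{GSp}}
\newcommand{\cSet}{\mathbf{cSet}}
\newcommand{\Seq}{\mathbf{Seq}}
\newcommand{\Ch}{\mathbf{Ch}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Su}{\mathsf{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eqdef}{\coloneqq}
\newcommand{\incl}{\hookrightarrow}
\DeclareMathOperator{\Nd}{Nd}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Pic}{Pic}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
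\theoremstyle{definition}
\newtheorem{dfn}[thm]{}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{comm}[thm]{Comment}
\setlist{itemsep=0pt,topsep=1ex}

\title{A smash product for combinatorial spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kan's combinatorial spectra are integer-graded sets of cells on which suspension acts by shifting the degree. Their smash product becomes monoidal only in the homotopy category. We construct a model of the same kind which is itself a closed monoidal category. Its objects, Gray spectra, are presheaves on shifted directed cubes, with degeneracies indexed by certain positive cocycles. They form a monoidal model category presenting spectra and their smash product, in which the cofibrations are the monomorphisms, the acyclic cofibrations are generated by open boxes, the circle is invertible up to isomorphism, and the non-degenerate cells of a smash product are the pairs of non-degenerate cells. The product has no braiding, and we show that this is unavoidable.
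\end{abstract}

\section*{Introduction}

In a combinatorial model of homotopy types, a space is a graded set of cells, every inclusion is a cofibration, and fibrancy is a matter of filling horns. The most useful of these models also have a product that can be computed cell by cell. Chanavat and Hadzihasanovic \cite{CH24} obtained such a model from a class of \emph{directed} shapes, the atoms, which is closed under Gray products, suspensions, and duals. Their Gray product is not symmetric, yet it presents the cartesian product of homotopy types. They have since carried the theory towards higher categories \cite{CH24b,CH25}. In this article we carry it towards stable homotopy theory, where the interaction of the same three operations solves an old problem.

The stable counterpart of simplicial sets was introduced by Kan in 1963 \cite{Kan63}. A Kan spectrum has cells in all integer dimensions, and suspension is an automorphism of the category, as it is for unbounded chain complexes. Brown gave these objects a model structure and used them to define generalised sheaf cohomology \cite{Bro73}; see also \cite{BF78,CKP17}. What they lack is the analogue of the tensor product of chain complexes: constructions such as the reduced join of Kan and Whitehead \cite{KW65} do not give a monoidal category. Point-set smash products were eventually found on $S$-modules, symmetric spectra, and other diagram spectra \cite{EKMM97,HSS00,MMSS01}. All of these give up Kan's picture, since their objects carry additional group or operad actions, and their circle is only invertible up to homotopy.

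The usual explanation of the difficulty is that the twist of $S^1 \wedge S^1$ is not the identity, so the sequence of spheres is not a commutative monoid \cite[Section 2.3]{HSS00}. This explanation presupposes that the twist is the only way of moving a circle past another object. For the Gray product there is no twist, but the directed circle can be moved past any object at the price of replacing that object with its dual. Masuda \cite{Mas26} identified this \emph{half-central} structure and used it to construct, at the level of $\infty$-categories, the tensor product of categorical spectra. Lessard \cite{Les22} and Kern \cite{Ker24} relate Kan's construction to higher categories with cells in all integer dimensions, and Kern suggests approaching Masuda's product through cubes.

We impose the half-central structure on cubical sets strictly, at the level of sets of cells. Done naively, this creates spurious homology (Comment \ref{comm:naive}). The remedy is a new family of degeneracy operators, given by what we call \emph{simple cocycles}. There are enough of them that the simple $n$-cocycles on all cubes form an $n$-sphere, and few enough that the Eilenberg--Zilber lemma survives. We call the resulting objects \emph{Gray spectra}, and prove the following.

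\begin{thm*}
Gray spectra form a locally finitely presentable category with a biclosed monoidal structure $\wedge$ and a proper, cofibrantly generated, monoidal model structure, such that
\begin{enumerate}
\item the cofibrations are the monomorphisms, and the acyclic cofibrations are generated by open boxes;
\item the model structure is Quillen equivalent to that of Bousfield--Friedlander spectra, and $\wedge$ presents the smash product;
\item the suspension spectrum functor on pointed cubical sets is strong monoidal and left Quillen, and sends the circle $\square^1/\partial\square^1$ to an object which is invertible up to isomorphism;
\item the non-degenerate cells of $X \wedge Y$ are the pairs of non-degenerate cells of $X$ and $Y$, and cellular chains form a strong monoidal left Quillen functor to unbounded chain complexes.
\end{enumerate}
\end{thm*}

\noindent To our knowledge, this is the first monoidal model category of spectra with an invertible circle, and the first monoidal structure on a model of Kan's kind. Gray spectra are also sequential in the strictest sense: they are sequences $X^{(n)} \cong \Omega X^{(n+1)}$, with no further structure, in a monoidal model of pointed spaces (Proposition \ref{prop:spaces}). The theorem cannot be improved from monoidal to symmetric, or even to braided (Proposition \ref{prop:nobraid}). We do not claim a monoidal structure on Kan's original category, and among the atoms of \cite{CH24} only the cubes serve as shapes of cells.

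\subsection*{Structure of the article}

Section \ref{sec:cubes} defines the shape category $\scube$ and gives a normal form for its morphisms. Section \ref{sec:spectra} defines Gray spectra, proves their Eilenberg--Zilber lemma (Proposition \ref{prop:ez}), constructs the smash product, and describes its cells (Theorem \ref{thm:cells}). Section \ref{sec:homotopy} shows that simple cocycles form spheres (Theorem \ref{thm:sphere}), deduces an excision property, and builds the model structure (Theorems \ref{thm:model} and \ref{thm:smash}).

\subsection*{Notation and prerequisites}

We describe directed shapes through their chain complexes, following Steiner \cite{Ste04}, so no knowledge of \cite{CH24} is needed. A \emph{based complex} is a chain complex of free abelian groups with a finite homogeneous basis. A chain is \emph{positive} if its coefficients are non-negative, and a homomorphism is positive if it preserves positive chains. Cochains are compared by their values on the basis, and $\delta b \eqdef b \circ d$. The \emph{Gray product} $K \otimes K'$ has the product basis and the differential $d(x \otimes y) = dx \otimes y + (-1)^{|x|} x \otimes dy$; its unit is denoted by $\pt$. The \emph{dual} $K^\circ$ is $K$ with its differential negated.

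Let $\eps$ be the cochain equal to $1$ on the basis elements of degree $0$, called \emph{vertices}, and to $0$ on the others. We say that $K$ is \emph{augmented} if it vanishes in negative degrees, has a vertex, and $\delta\eps = 0$. An \emph{augmented map} is a positive chain map that preserves $\eps$. The \emph{arrow} $I$ has basis $0^-, 0^+, e$ with $de = 0^+ - 0^-$, and $I^m$ is its $m$-th Gray power. The maps $0^\pm \colon \pt \to I$ and $\eps \colon I \to \pt$ generate the cube category $\square$ without connections. We write an object in place of its identity in Gray products.

We use the following facts about cubical sets \cite[Section 8.4]{Cis06}, \cite{Jar06}. They form a proper model category, monoidal for Day convolution, whose cofibrations are the monomorphisms and whose acyclic cofibrations are generated by open boxes. Triangulation is a strong monoidal left Quillen equivalence to simplicial sets, and a cubical set has the homotopy type of its category of elements. In the category $\cSet_*$ of pointed cubical sets, we let $S^1 \eqdef \square^1/\partial\square^1$, we let $\Omega$ be the right adjoint of $- \wedge S^1$, and we read $K/\varnothing$ as $K_+$.

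We write $\Seq$ for the category of sequences $(K_n)_{n \geq 0}$ in $\cSet_*$ with maps $K_n \wedge S^1 \to K_{n+1}$, and $\Fr_n$ for the left adjoint of evaluation at $n$. Its stable model structure \cite{Hov01} is a left Bousfield localisation of the projective level structure, and triangulation is a Quillen equivalence from it to the model structure of \cite{BF78}. The cofibrations are generated by the maps $\Fr_n(\partial\square^m_+ \incl \square^m_+)$, the fibrant objects are the levelwise fibrant $\Omega$-spectra, and the weak equivalences are the maps inducing isomorphisms of stable homotopy groups. Levelwise homotopy fibre sequences give long exact sequences of these groups \cite[Theorem 7.4]{MMSS01}.

\section{The category of stable cubes} \label{sec:cubes}

\subsection{Stable cubes and simple cocycles}

\begin{dfn}[Stable cube]
For $k \in \Z$, let $L^k$ be the based complex with one basis element, in degree $k$, and let $L \eqdef L^1$ and $K[k] \eqdef K \otimes L^k$. A \emph{stable cube} is a based complex $I^m[k]$ with $m \geq 0$ and $k \in \Z$. It has \emph{width} $m$, \emph{shift} $k$, \emph{dimension} $m + k$, and \emph{directions} $1, \ldots, m$. Its basis consists of the words of length $m$ in $0^-, 0^+, e$. We write $\top$ for the word $e \cdots e$.
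\end{dfn}

\noindent Let $\tau$ be the operation on words that exchanges $0^-$ and $0^+$. Since $\tau d = -d\tau$, it is an isomorphism from a stable cube to its dual, and
\[
I^m[k] \otimes I^p[l] \to I^{m+p}[k+l], \qquad x \otimes y \mapsto x\,\tau^k(y)
\]
is an isomorphism of based complexes. These isomorphisms are associative and unital, and we use them as identifications. Thus stable cubes and chain maps form a strict monoidal category in which $L$ is invertible. The map $f \otimes L$ acts on words as $f$ does, while
\begin{equation} \label{eq:half}
L \otimes f = f^\circ \otimes L, \qquad \text{where } f^\circ \eqdef \tau f \tau.
\end{equation}
This is the half-central structure of the circle.

\begin{dfn}[Simple cocycle]
Let $K$ be an augmented complex. The pointed sets $F_n(K)$ of \emph{simple $n$-cocycles} are defined by $F_0(K) \eqdef \{0, \eps\}$ and
\[
F_{n+1}(K) \eqdef \{\, \delta b \mid \delta b \geq 0 \text{ and } 0 \leq b \leq c \text{ for some } c \in F_n(K) \,\},
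\]
where $b$ ranges over integral $n$-cochains. We regard $c \in F_n(K)$ as a positive chain map $K \to L^n$. We write $q \colon I \to L$ for the simple cocycle with $q(e) = 1$.
\end{dfn}

\noindent For example, a simple $1$-cocycle on a cube marks the edges that enter an upward closed set of vertices. Informally, a simple $(n+1)$-cocycle is obtained by cutting a simple $n$-cocycle in two.

\begin{lem} \label{lem:pullback}
Let $K, K'$ be augmented complexes.
\begin{enumerate}
\item $F_n(K^\circ) = F_n(K)$.
\item If $f \colon K \to K'[r]$ is a positive chain map with $\eps f \in F_r(K)$, then $cf \in F_{n+r}(K)$ for all $c \in F_n(K')$. In particular, $F_n$ is contravariant in augmented maps.
\end{enumerate}
\end{lem}
\begin{proof}
Both statements hold for $n = 0$, and we proceed by induction. Suppose that $0 \leq b \leq c$ with $c$ simple. For the first, note that $0 \leq c - b \leq c$ and $\delta(c - b) = -\delta b$. For the second, note that $0 \leq bf \leq cf$ and $\delta(bf) = (\delta b)f$.
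\end{proof}

\begin{dfn}[Suspension]
Let $K$ be augmented and $k \geq 0$. The augmented complex $W_k K$ has vertices $v_0, \ldots, v_k$, and a basis element $\Su_i x$ of degree $|x| + 1$ for each basis element $x$ of $K$ and $1 \leq i \leq k$, with
\[
d\,\Su_i x = \Su_i\, dx + \eps(x)(v_i - v_{i-1}).
\]
This is functorial in $K$ and in $[k] \in \Delta$, where $\theta \colon [k] \to [k']$ sends $v_i$ to $v_{\theta(i)}$ and $\Su_i x$ to the sum of the $\Su_j x$ with $\theta(i-1) < j \leq \theta(i)$. The \emph{suspension} of $K$ is $\Su K \eqdef W_1 K$. In particular, $\Su\pt = I$.
\end{dfn}

\begin{lem} \label{lem:wedge}
Identify $(n+1)$-cochains on $W_k K$ with $k$-tuples of $n$-cochains on $K$. A non-zero cochain is simple if and only if exactly one of its components is non-zero, and this component is simple.
\end{lem}
\begin{proof}
A $0$-cochain $b$ on $W_k K$ satisfies $0 \leq b \leq \eps$ and $\delta b \geq 0$ if and only if $b(v_0), \ldots, b(v_k)$ is a non-decreasing sequence in $\{0, 1\}$. This proves the case $n = 0$. In positive degrees, both the order and the coboundary are computed componentwise, so the other cases follow by induction.
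\end{proof}

\noindent Given cocycles $c \colon I^{a+a'} \to L^n$ and $u \colon I^w \to L^r$, we define the \emph{insertion} of $u$ into $c$ after the direction $a$ by
\[
c\langle u \rangle \eqdef (c \otimes L^r)(I^a \otimes u \otimes I^{a'}), \qquad c\langle u \rangle(xzy) = u(z)\, c(x\,\tau^r(y)).
\]
When $a' = 0$, this is $c \otimes u$.

\begin{lem} \label{lem:simple}
Simple cocycles on cubes have the following properties.
\begin{enumerate}
\item If $c$ and $u$ are simple, then so is $c\langle u \rangle$.
\item If a non-zero simple cocycle on $I^{a+1+a'}$ vanishes on all words whose $(a+1)$-th letter is not $e$, then it is $c\langle q \rangle$ for a simple cocycle $c$ on $I^{a+a'}$.
\item A simple cocycle takes only the values $0$ and $1$ on words.
\end{enumerate}
\end{lem}
\begin{proof}
For the first point, apply Lemma \ref{lem:pullback} to $f \eqdef I^a \otimes u \otimes I^{a'}$. Here $\eps f$ is simple because it is the pullback of $u$ along the augmented map $\eps \otimes I^w \otimes \eps$.

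For the second point, we use two augmented maps defined for every augmented $K$:
\[
\begin{aligned}
\Su(I \otimes K) &\to I \otimes \Su K, & \Su(K \otimes I) &\to \Su K \otimes I^\circ, \\
v_0 &\mapsto 0^- \otimes v_0, & v_0 &\mapsto v_0 \otimes 0^+, \\
v_1 &\mapsto 0^+ \otimes v_1, & v_1 &\mapsto v_1 \otimes 0^-, \\
\Su(0^- \otimes z) &\mapsto 0^- \otimes \Su z + \eps(z)\, e \otimes v_1, & \Su(z \otimes 0^-) &\mapsto \Su z \otimes 0^- + \eps(z)\, v_0 \otimes e, \\
\Su(0^+ \otimes z) &\mapsto 0^+ \otimes \Su z + \eps(z)\, e \otimes v_0, & \Su(z \otimes 0^+) &\mapsto \Su z \otimes 0^+ + \eps(z)\, v_1 \otimes e, \\
\Su(e \otimes z) &\mapsto e \otimes \Su z, & \Su(z \otimes e) &\mapsto \Su z \otimes e.
\end{aligned}
\]
Expanding the differentials, separately for $|z| = 0$ and $|z| > 0$, shows that these are chain maps. Using the first $a$ times and the second $a'$ times, we obtain an augmented map
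\[
\Su(I^{a+a'}) \to I^a \otimes \Su\pt \otimes (I^\circ)^{a'} \cong I^{a+1+a'}.
\]
It sends $\Su(xy)$ to $x\,e\,\tau(y)$ plus words whose $(a+1)$-th letter is not $e$. If $c'$ is the given cocycle, its pullback is therefore $\Su(xy) \mapsto c'(x\,e\,\tau(y))$. By Lemma \ref{lem:wedge}, $c(xy) \eqdef c'(x\,e\,\tau(y))$ defines a simple cocycle, and $c' = c\langle q \rangle$.

For the last point, restriction to a face reduces us to a non-zero simple $n$-cocycle on $I^n$. By the second point, applied $n$ times, its value on $\top$ is the value of a non-zero element of $F_0(\pt)$, which is $1$.
\end{proof}

\subsection{Faces, collapses, and pinches}

\begin{dfn}[Boolean map]
A \emph{Boolean map} is an augmented map $I^r \to I$. Equivalently, it is a monotone function $\{0^- < 0^+\}^r \to \{0^- < 0^+\}$, extended by sending to $e$ the edges along which its value changes, and to zero all other words of positive degree.
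\end{dfn}

\begin{dfn}[Stable cube category]
The objects of $\scube$ are the stable cubes. Its morphisms are the zero maps and the composites of maps $P \otimes u \otimes Q$, where $P, Q$ are stable cubes and $u$ is a Boolean map or a simple cocycle on a cube.
\end{dfn}

\noindent This is a strict monoidal category with zero morphisms, and it contains $\square$. If $u$ is a Boolean map or a simple cocycle, then so is $u^\circ$, by Lemma \ref{lem:pullback} in the second case. By (\ref{eq:half}), every generator can therefore be written as $I^a \otimes u \otimes I^{a'} \otimes L^k$.

\begin{prop} \label{prop:normal}
Every non-zero morphism $I^m[k] \to I^p[l]$ in $\scube$ is a composite $gb$ with
\[
b = b_0 \otimes I \otimes b_1 \otimes \cdots \otimes I \otimes b_s \otimes L^k, \qquad g = g_1 \otimes \cdots \otimes g_p \otimes L^l,
\]
where the $b_t$ are non-zero simple cocycles on cubes, possibly of width $0$, and each $g_j$ is a Boolean map that depends on all its variables.
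\end{prop}

\noindent We call this a \emph{normal form}. A direction of the source is \emph{passive} if it belongs to the source of some $b_t$, and \emph{active} otherwise. Each active direction is a variable of exactly one $g_j$.

\begin{proof}
At first, ignore the condition on variables. Identities have the stated form, so it suffices to show that $gb\gamma$ is zero or has the stated form for each generator $\gamma = I^a \otimes u \otimes I^{a'} \otimes L^{k'}$.

Suppose that $u$ is a simple $r$-cocycle, so $k = k' + r$. The gap after the direction $a$ lies inside, or at an end of, the source of some $b_t$. By (\ref{eq:half}), we can move the factor $L^r$ of $b$ to the immediate right of $b_t$, dualising the subsequent cocycles $r$ times. Then $b\gamma$ is obtained by replacing $b_t \otimes L^r$ with $b_t\langle u \rangle$, which is simple by Lemma \ref{lem:simple}.

Suppose that $u \colon I^w \to I$ is Boolean. If the direction $a + 1$ is passive, then $b\gamma$ is obtained by pulling back one $b_t$ along an augmented map. If it is active, write $b = B \otimes I \otimes B'$ accordingly, and let $R, R'$ be the targets of $B, B'$. Then
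\[
b\gamma = (R \otimes u \otimes R')(B \otimes I^w \otimes B').
\]
The right-hand factor has the form of $b$; when $w = 0$, this uses the fact that a Gray product of simple cocycles is simple. By (\ref{eq:half}), composing $g$ with the left-hand factor substitutes $u$ or $u^\circ$ into a variable of some $g_j$, which gives a Boolean map.

Finally, if $g_j$ does not depend on a variable, it factors through $\eps$ in that variable. We remove the variable, and replace the corresponding factor $b_{t-1} \otimes I \otimes b_t$ of $b$ with the simple cocycle $b_{t-1} \otimes \eps \otimes b_t$.
\end{proof}

\noindent In particular, every morphism sends each word to a word or to zero, and a non-zero morphism does not decrease the shift.

\begin{dfn}[Face, collapse, pinch]
A \emph{face} of $I^m[k]$ is a map $j_1 \otimes \cdots \otimes j_m \otimes L^k$ with each $j_i \in \{0^-, 0^+, \id_I\}$. Faces correspond to words, through the image of $\top$. We write $d_i^-, d_i^+$ for the two faces of codimension $1$ in the direction $i$. A \emph{collapse} is a surjective morphism of $\scube$. For a set $T$ of directions, the \emph{pinch} $q_T$ is the collapse $u_1 \otimes \cdots \otimes u_m \otimes L^k$, where $u_i$ is $q$ for $i \in T$ and $\id_I$ otherwise. We write $q_i$ for $q_{\{i\}}$. A \emph{section} of a collapse $c$ is a face $s$ such that $cs$ is a pinch.
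\end{dfn}

\noindent Since $q^\circ = q$, pinches are closed under composition, and for $i \in T$ the pinch $q_T$ is $q_i$ followed by a pinch. The next result takes the place of the axioms of an Eilenberg--Zilber category.

\begin{prop} \label{prop:collapse}
In the category $\scube$,
\begin{enumerate}
\item every non-zero morphism factors uniquely as a collapse followed by a face;
\item a collapse that is not an identity decreases the width, and a collapse that is not a pinch decreases the dimension;
\item every collapse has a section;
\item if $c, c' \colon P \to Q$ are collapses, and $cs = c's$ whenever $s$ is a section of either of them, then $c = c'$.
\end{enumerate}
\end{prop}
\begin{proof}
In a normal form, the $b_t$ and the non-constant $g_j$ are surjective, while the constant $g_j$ are vertices $\pt \to I$. This gives the factorisation, which is unique because a face is injective and determined by its image. It also shows that the collapses are exactly the composites $gb$ in which no $g_j$ is constant.

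For a collapse, let $b_t \colon I^{m_t} \to L^{n_t}$, so $n_t \leq m_t$, and let $g_j$ have $r_j \geq 1$ variables. The width drops by $\sum_t m_t + \sum_j (r_j - 1)$, and the dimension by $\sum_t (m_t - n_t) + \sum_j (r_j - 1)$. If $r_j = 1$ then $g_j = \id_I$, and if $m_t = n_t$ then $b_t$ is a Gray power of $q$ by Lemma \ref{lem:simple}. The second point follows.

By the first two points, the face of a word $x$ is a section of $c$ if and only if $c(x) = \top$. Such a word exists, because $c$ is surjective and sends words to words or to zero.

For the last point, we recover a normal form of $c$ from its sections $s$ and the pinches $cs$. We have $c(x) = \top$ if and only if each $b_t$ equals $1$ on the corresponding subword of $x$, and the subword of $b(x)$ in the variables of each $g_j$ is an edge along which $g_j$ changes. For such an $x$, the letters $e$ that are not pinched by $cs$ are those in active directions, one for each $g_j$, in order. As $g_j$ depends on all its variables, these variables are exactly the positions taken by the $j$-th unpinched letter as $x$ varies. This determines the active directions, hence the sources of the $b_t$. The subwords of the words $x$ now determine the degree and the support of each $b_t$, hence $b_t$ itself by Lemma \ref{lem:simple}. They then determine the edges along which each $g_j$ changes, and these determine a non-constant Boolean map.
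\end{proof}

\begin{lem} \label{lem:opposite}
Let $c \colon P \to Q$ be a collapse and $i$ a direction of $P$ such that neither $cd_i^-$ nor $cd_i^+$ is a collapse. Then one of the following holds:
\begin{enumerate}
\item $cd_i^- = cd_i^+ = 0$, and $c = c'q_i$ for a collapse $c'$;
\item the faces in the factorisations of $cd_i^-$ and $cd_i^+$ are $d_j^-$ and $d_j^+$, in some order, for a direction $j$ of $Q$.
\end{enumerate}
\end{lem}
\begin{proof}
Take a normal form of $c$. If $i$ is passive, then $cd_i^\pm$ is obtained by restricting some $b_t$ to a face, and is a collapse unless the restriction is zero. So both restrictions are zero, and the second point of Lemma \ref{lem:simple} gives $c'$.

If $i$ is a variable of $g_j$, then the two maps $cd_i^\pm$ are obtained by fixing this variable to its two values. Since neither is a collapse, both restrictions of $g_j$ are constant. The two constants differ because $g_j$ is not constant.
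\end{proof}

\section{Gray spectra} \label{sec:spectra}

A \emph{pointed presheaf} on $\scube$ is a presheaf of pointed sets on which zero maps act as constant maps. We identify a stable cube $P$ with the pointed presheaf that it represents, and a \emph{cell} $x \in X(P)$ with a morphism $x \colon P \to X$. We write $*$ for base points. The \emph{boundary} $\partial P \subseteq P$ is the union of the proper faces, and an \emph{open box} is the union of all faces of codimension $1$ but one. By Proposition \ref{prop:collapse}, the cells of $P$ outside $\partial P$ are the collapses, and each union of faces is the colimit of the poset of faces that it contains.

A direction $i$ is \emph{trivial} for a morphism $x$ defined on $P$ or on $\partial P$ if $xd_i^- = xd_i^+ = *$.

\begin{dfn}[Gray spectrum]
A \emph{Gray spectrum} is a pointed presheaf $X$ on $\scube$ such that every cell with a trivial direction $i$ factors uniquely through $q_i$. We write $\GSp$ for the full subcategory on the Gray spectra.
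\end{dfn}

\noindent By Lemma \ref{lem:opposite} and the surjectivity of $q_i$, stable cubes and unions of their faces are Gray spectra.

\begin{lem} \label{lem:cancel}
Let $Y$ be a Gray spectrum and $c \colon P \to Q$ a collapse. Then $y \mapsto yc$ is injective on $Y(Q)$. If $X \subseteq Y$ is a Gray spectrum and $yc$ lies in $X$, then so does $y$.
\end{lem}
\begin{proof}
Composing with a section reduces both statements to the case of a pinch, hence to the case $c = q_i$, where they follow from the definition.
\end{proof}

\begin{dfn}[Non-degenerate cell]
A cell $x \neq *$ of a Gray spectrum $X$ is \emph{non-degenerate} if it does not factor through any collapse other than the identity. We write $\Nd X$ for the set of these cells, graded by the dimension of their shapes.
\end{dfn}

\noindent A non-degenerate cell has no trivial direction.

\begin{prop} \label{prop:ez}
Every cell $x \neq *$ of a Gray spectrum is $yc$ for a unique collapse $c$ and a unique non-degenerate cell $y$.
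\end{prop}
\begin{proof}
Existence follows by induction on the width. For uniqueness, we first treat a special case: if $yq_T = zc$, with $y, z$ non-degenerate and $c$ a collapse, then $c = q_T$ and $z = y$. For $T = \varnothing$ this is the definition. Otherwise, let $i \in T$, so that $zcd_i^\pm = *$. By Lemma \ref{lem:cancel}, neither of the maps $cd_i^\pm$ is a collapse, and the second case of Lemma \ref{lem:opposite} would give $z$ a trivial direction. Hence $c = c'q_i$. We cancel $q_i$ and conclude by induction on the size of $T$.

Now let $yc = y'c'$, where $y \colon Q \to X$ and $y' \colon Q' \to X$ are non-degenerate, and let $s$ be a section of $c$, with $cs = q_T$. Then $y'c's = yq_T \neq *$. Factor $c's$ as $jc_1$, with $j$ a face and $c_1$ a collapse, and write $y'j = zc_2$ with $z$ non-degenerate and $c_2$ a collapse. The special case gives $z = y$ and $c_2c_1 = q_T$. Thus $\dim Q \leq \dim Q'$, with equality only if $j$ is the identity. By symmetry, equality holds. Then $y' = yc_2$, so $c_2$ is the identity, $y' = y$, and $c's = cs$. The same holds for the sections of $c'$, so $c = c'$ by Proposition \ref{prop:collapse}.
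\end{proof}

\begin{prop} \label{prop:monoidal}
The category $\GSp$ is locally finitely presentable, with limits and filtered colimits computed in pointed presheaves. It has a biclosed monoidal structure $\wedge$ for which $\scube \incl \GSp$ is strong monoidal. The object $L$ is invertible, and $q$ exhibits it as the quotient $I/\partial I$ in $\GSp$.
\end{prop}
\begin{proof}
Day convolution over pointed sets \cite{Day70} extends the Gray product to a biclosed monoidal structure on pointed presheaves. Let $\bar q \colon I/\partial I \to L$ be induced by $q$, where the quotient is taken in pointed presheaves. By (\ref{eq:half}), the Gray spectra are the objects orthogonal to all maps $P \otimes \bar q \otimes Q$, for $P, Q$ stable cubes. These are maps between finitely presentable objects, which gives the first statement and the existence of a reflector.

This set of maps is closed under Gray products with stable cubes on either side. Hence both internal homs from a stable cube into a Gray spectrum are Gray spectra, and by passing to limits the same holds for internal homs from any pointed presheaf. The maps inverted by the reflector are therefore closed under Day convolution with any object, so the biclosed structure descends to $\GSp$ and the reflector is strong monoidal \cite{Day73}. The reflector inverts $\bar q$, and $L^{-1}$ is inverse to $L$.
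\end{proof}

\begin{dfn}[Suspension spectrum]
We let $\Sigma^\infty \colon \cSet_* \to \GSp$ be the colimit-preserving strong monoidal functor extending $\square^m_+ \mapsto I^m$. By Proposition \ref{prop:monoidal}, $\Sigma^\infty S^1 \cong L$. Suspension is thus isomorphic to the automorphism $X \mapsto X[1]$ given by $X[1](P) \eqdef X(P[-1])$.
\end{dfn}

\begin{lem} \label{lem:pp}
The pushout-product of $\partial P \incl P$ and $\partial Q \incl Q$ is $\partial(P \otimes Q) \incl P \otimes Q$. The pushout-product of a boundary inclusion and an open box inclusion, in either order, is an open box inclusion.
\end{lem}
\begin{proof}
Boundaries and open boxes are colimits of faces, so those of $I^m[k]$ are the images of those of $\square^m_+$ under $\Sigma^\infty(-) \wedge L^k$. By (\ref{eq:half}), moving $L$ from the left to the right of one of them only exchanges the faces $d_i^-$ and $d_i^+$. The statement then follows from its counterpart in cubical sets.
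\end{proof}

\noindent Colimits in $\GSp$ are not in general computed in presheaves, but cell attachments can be described explicitly.

\begin{lem} \label{lem:attach}
Let $\varphi \colon \partial P \to X$ be a morphism in $\GSp$, let $T$ be its set of trivial directions, and let $q_T \colon P \to Q$. Then $\varphi$ is the top row of a diagram of pushout squares in $\GSp$
\[
\begin{tikzcd}
\partial P \arrow[r] \arrow[d, hook] & \partial Q \arrow[r, "\psi"] \arrow[d, hook] & X \arrow[d] \\
P \arrow[r, "q_T"] & Q \arrow[r, "y"] & Y
\end{tikzcd}
\]
whose right-hand square is a pushout of pointed presheaves. In particular, $X \to Y$ is a monomorphism, and $\Nd Y = \Nd X \sqcup \{y\}$.
\end{lem}
\begin{proof}
Let $P = I^m[k]$. By Lemma \ref{lem:pp}, $\partial P \incl P$ is the pushout-product of $m$ copies of $\partial I \incl I$ and of $* \incl L^k$. By Proposition \ref{prop:monoidal}, $* \incl L$ is a pushout of $\partial I \incl I$, and pushout-products preserve pushouts in each variable. Making this replacement in the directions of $T$ gives the left-hand square. For the same reason, $\partial Q$ is the quotient in $\GSp$ of $\partial P$ by the faces $d_i^\pm$ with $i \in T$. So $\varphi$ factors through a map $\psi$, which has no trivial direction by the choice of $T$.

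Let $Y$ be the pushout of pointed presheaves. Its cells are the cells of $X$, together with one cell $yc$ for each collapse $c$ onto $Q$. It remains to see that $Y$ is a Gray spectrum. If $i$ is trivial for $yc$, then neither of the maps $cd_i^\pm$ is a collapse. The second case of Lemma \ref{lem:opposite} would give $\psi$ a trivial direction, by Lemma \ref{lem:cancel}. Hence $c = c'q_i$, and $yc$ factors through $q_i$. Factorisations are unique because $q_i$ is surjective, and because composing with $q_i$ preserves both $X$ and its complement.
\end{proof}

\begin{prop} \label{prop:monos}
A morphism of Gray spectra is a monomorphism if and only if it is a transfinite composite of pushouts of boundary inclusions. For an inclusion $X \subseteq Y$, the attached cells can be taken to be the elements of $\Nd Y \setminus \Nd X$.
\end{prop}
\begin{proof}
One implication follows from Lemma \ref{lem:attach}. Conversely, let $X \subsetneq Y$, and let $y \colon Q \to Y$ have minimal width among the cells not in $X$. Then $y$ is non-degenerate and its proper faces lie in $X$. By Lemma \ref{lem:attach}, the pushout $X'$ of $X \leftarrow \partial Q \incl Q$ consists of $X$ and one cell for each collapse $c$ onto $Q$. The cells $yc$ of $Y$ lie outside $X$ by Lemma \ref{lem:cancel}, and are distinct by Proposition \ref{prop:ez}. So $X' \to Y$ is a monomorphism, and we iterate transfinitely, taking unions at limit stages.
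\end{proof}

\begin{dfn}[Cellular chains]
Let $\Ch$ be the category of unbounded chain complexes of abelian groups. The strong monoidal functor $\scube \to \Ch$ that forgets bases extends along colimits to pointed presheaves. The extension inverts the maps $P \otimes \bar q \otimes Q$, so it induces a strong monoidal left adjoint $C \colon \GSp \to \Ch$. The \emph{class} of a cell $x \colon P \to X$ is the image of $\top$ in $C(X)$.
\end{dfn}

\begin{thm} \label{thm:cells}
Let $X, Y$ be Gray spectra. Then $(x, y) \mapsto x \wedge y$ is a bijection $\Nd X \times \Nd Y \to \Nd(X \wedge Y)$. The classes of the non-degenerate cells form a basis of $C(X)$, and the class of any cell is a basis element or zero.
\end{thm}
\begin{proof}
By Proposition \ref{prop:monos}, $X$ and $Y$ are built from $*$ by attaching their non-degenerate cells. By Lemma \ref{lem:pp}, $X \wedge Y$ is built by attaching the cells $x \wedge y$ in lexicographic order. In particular, none of these is $*$, by Lemma \ref{lem:attach}. By Proposition \ref{prop:ez} and Lemma \ref{lem:cancel}, a smash product of two cells is then $*$ only if one of them is. So the cells $x \wedge y$ have no trivial direction, and Lemma \ref{lem:attach} shows that they are distinct and are exactly the non-degenerate cells.

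The complex $C(\partial P)$ is spanned by the words of $P$ other than $\top$, so each attachment adds one basis element to the chains. Finally, let $y$ be non-degenerate and $c$ a collapse. The class of $yc$ is that of $y$ if $c$ is a pinch, and is zero otherwise, since $c$ then decreases the dimension.
\end{proof}

\begin{rmk} \label{rmk:spaces}
The full subcategory of $\scube$ on stable cubes of non-negative shift is closed under Gray products, faces, and collapses. A \emph{Gray space} is a pointed presheaf on it that satisfies the condition defining Gray spectra. All results of this section, except the invertibility of $L$, hold for Gray spaces with the same proofs. For them, the right adjoint of $- \wedge L$ is given by $(\Omega X)(P) = X(P[1])$. The category $\scube$ is the increasing union of its full subcategories on shifts $\geq -n$, and each of these is isomorphic to the first. Hence $\GSp$ is equivalent to the category of sequences of Gray spaces $X^{(n)}$ with isomorphisms $X^{(n)} \cong \Omega X^{(n+1)}$.
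\end{rmk}

\section{Homotopy theory of Gray spectra} \label{sec:homotopy}

\subsection{Simple cocycles form spheres}

Let $\Phi_n$ be the pointed cubical set whose set of $m$-cubes is $F_n(I^m)$. To find its homotopy type, we probe the functor $F_n$ with a second family of shapes, on which Lemma \ref{lem:wedge} computes it. This method of comparing nerves is that of Ara and Maltsiniotis \cite{AM22}, and the second family is modelled on Berger's wreath products \cite{Ber07}.

\begin{dfn}[Contraction]
A \emph{contraction} of an augmented complex $K$ is a vertex $v$ together with a positive homomorphism $h \colon K \to K$ of degree $1$, such that $hv = 0$ and $dhx + hdx = x - \eps(x)v$ for all $x$. We let $\mathcal{K}$ be the essentially small category of augmented complexes that admit a contraction, and all augmented maps.
\end{dfn}

\noindent The complex $\pt$ has a contraction. If $(v, h)$ is a contraction of $K$, then $I \otimes K$ has a contraction onto $0^- \otimes v$, given by
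\[
0^- \otimes x \mapsto 0^- \otimes hx, \qquad 0^+ \otimes x \mapsto e \otimes x + 0^- \otimes hx, \qquad e \otimes x \mapsto 0,
\]
and $W_k K$ has a contraction onto $v_0$, given by $v_j \mapsto \sum_{i \leq j} \Su_i v$ and $\Su_i x \mapsto \Su_i hx$. We thus have functors
\[
\square \to \mathcal{K}, \quad I^m \mapsto I^m, \qquad\qquad \Delta \times \square \to \mathcal{K}, \quad ([k], I^m) \mapsto W_k I^m.
\]
By the homotopy type of a presheaf we mean that of its category of elements. For a presheaf on $\Delta \times \square$, it can be computed as a homotopy colimit in either variable, of the homotopy types in the other.

\begin{lem} \label{lem:aspherical}
For each $K$ in $\mathcal{K}$, the cubical set $m \mapsto \mathcal{K}(I^m, K)$ and the presheaf $B$ on $\Delta \times \square$ given by $B_{k,m} \eqdef \mathcal{K}(W_k I^m, K)$ are weakly contractible.
\end{lem}
\begin{proof}
Fix a contraction $(v, h)$. A homotopy $\square^1 \otimes A \to A'$ of cubical sets is the same as a family of functions $A_m \to A'_{1+m}$, natural in $I^m$. Given $f \colon I^m \to K$, the formulas
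\[
0^- \otimes x \mapsto \eps(x)v, \qquad 0^+ \otimes x \mapsto fx, \qquad e \otimes x \mapsto hfx
\]
define an augmented map $I \otimes I^m \to K$. This is a homotopy from a constant map to the identity, which proves the first statement.

Let $E_{k,m} \subseteq B_{1+k,m}$ consist of the maps that send $v_0$ to $v$, and let $\pi \colon E \to B$ forget the first vertex. For fixed $m$, the simplicial set $E_{\bullet,m}$ is the path space of $B_{\bullet,m}$ at $v$, which is contractible by its extra degeneracy. So $E$ is weakly contractible, and it suffices to show that $\pi$ is a homotopy equivalence of cubical sets for each fixed $k$.

An element of $E_{k,m}$ is a pair $(\beta, f)$, where $\beta \in B_{k,m}$ and $f \colon \Su I^m \to K$ sends $v_0$ to $v$ and $v_1$ to $a \eqdef \beta(v_0)$. Since $dha = a - v$, the choice $f(\Su x) \eqdef \eps(x)ha$ defines a right inverse $\sigma$ of $\pi$. Given $(\beta, f)$, define $f' \colon \Su(I \otimes I^m) \to K$ as $f$ on vertices, and by
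\[
\Su(0^- \otimes x) \mapsto \eps(x)ha, \qquad \Su(0^+ \otimes x) \mapsto f\Su x, \qquad \Su(e \otimes x) \mapsto hf\Su x.
\]
It is a chain map, since $hv = 0$ gives $dhf\Su x = f\Su x - \eps(x)ha - hf\Su\, dx$. Then $(\beta, f) \mapsto (\beta \circ W_k(\eps \otimes I^m), f')$ is a homotopy from $\sigma\pi$ to the identity.
\end{proof}

\begin{thm} \label{thm:sphere}
For all $n \geq 0$, the map $\square^n/\partial\square^n \to \Phi_n$ that classifies $q^{\otimes n}$ is a weak equivalence.
\end{thm}
\begin{proof}
Let $F$ be a presheaf on $\mathcal{K}$ and let $u$ be either of the two functors into $\mathcal{K}$. Consider the induced functor from the category of elements of $u^*F$ to that of $F$. Its slice over an element of $F(K)$ is the category of elements of $\mathcal{K}(u-, K)$, which is contractible by Lemma \ref{lem:aspherical}. By Quillen's Theorem A \cite{Qui73}, the two restrictions of $F$ have the same homotopy type.

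We apply this to $F_{n+1}$. Its restriction to $\square$ is $\Phi_{n+1}$. By Lemma \ref{lem:wedge}, its restriction to $\Delta \times \square$ is
\[
([k], I^m) \mapsto \bigvee_{i=1}^k F_n(I^m) \cong (\Delta^1/\partial\Delta^1)_k \wedge F_n(I^m),
\]
naturally in both variables, and this has the homotopy type of the suspension of $\Phi_n$. Since $\Phi_0 = \square^0_+$, it follows that $\Phi_n$ has the homotopy type of an $n$-sphere.

The given map is an isomorphism for $n = 0$. For $n > 0$, the function $c \mapsto c(\top)$ on the $n$-cubes of $\Phi_n$ vanishes on degenerate cubes, and it is a cubical cocycle because $c(d\top) = 0$ for all $c \in F_n(I^{n+1})$. It takes the value $1$ on $q^{\otimes n}$, so the map has degree $\pm 1$.
\end{proof}

\subsection{Excision}

\begin{dfn}[Levels]
Let $X$ be a Gray spectrum and $n \in \Z$. Its \emph{level} $X_n$ is the pointed cubical set whose set of $m$-cubes is $X(I^m[-n])$. Pinching the last direction gives an isomorphism $X_n \cong \Omega X_{n+1}$, so the non-negative levels form an object $UX$ of $\Seq$. A morphism $f$ of Gray spectra is a \emph{stable equivalence} if $Uf$ is one.
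\end{dfn}

\noindent The functor $U$ preserves limits and filtered colimits, so it has a left adjoint $\Lambda$, and $\Lambda \Fr_n K \cong (\Sigma^\infty K)[-n]$. Since $X[1]_n = X_{n+1}$, stable equivalences are invariant under shifts. By Proposition \ref{prop:normal}, $(L^n)_0 = \Phi_n$ for $n \geq 0$.

\begin{lem} \label{lem:levels}
Let $q_T \colon I^m \to Q$ be a pinch, and let $D \subseteq \square^m$ be the union of the faces $d_i^\pm$ with $i \in T$. Then $q_T$ induces weak equivalences
\[
\square^m/D \to Q_0, \qquad \partial\square^m/D \to (\partial Q)_0.
\]
\end{lem}
\begin{proof}
Let $\mu \colon I^2 \to I$ be the Boolean map given by the minimum, and let $R$ be a stable cube. The assignment $f \mapsto (\mu \otimes R)(I \otimes f)$ is a homotopy on $(I \otimes R)_0$ from the map induced by $0^-\eps \otimes R$ to the identity. Hence $0^- \otimes R$ induces a homotopy equivalence $R_0 \to (I \otimes R)_0$.

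Let $n \eqdef |T|$. Each word $w$ of $Q$ is the image under $q_T$ of a unique word of $I^m$. Let $A^w \subseteq \square^m/D$ be the image of the face of the latter, with the base point added, and let $Q^w \subseteq Q$ be the face of $w$. We claim that $A^w \to (Q^w)_0$ is a weak equivalence. If $w$ has no letter $e$, this is Theorem \ref{thm:sphere}. In general, let $w'$ be obtained from $w$ by replacing each $e$ with $0^-$. Then $(Q^{w'})_0 \to (Q^w)_0$ is a weak equivalence by the first paragraph. So is $A^{w'} \to A^w$, being a smash product of endpoint inclusions $\square^0_+ \to \square^1_+$ and of $n$ identities on $S^1$. This proves the claim, and the case $w = \top$ is the first statement.

In both families $A^w$ and $(Q^w)_0$, two members intersect in the member indexed by the intersection of the two faces, or in the base point if the faces have no word in common. By the gluing lemma and induction on the number of members, the map between any two corresponding unions is a weak equivalence. The union over $w \neq \top$ gives the second statement.
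\end{proof}

\begin{comm} \label{comm:naive}
Lemma \ref{lem:levels} fails if $\scube$ is replaced by the category generated by $\square$, the objects $L^k$, and $q$ alone. In that case the cubical set $I[1]_0$ has two non-degenerate squares $I \otimes q$ and $q \otimes I$ with the same boundary chain, and no non-degenerate $3$-cube, so its second homology is non-zero. In $\scube$, these squares are faces of the cube $(\mu \otimes L)(I \otimes q \otimes I)$. Theorem \ref{thm:sphere} ensures that adding such cubes does not spoil the spheres.
\end{comm}

\begin{prop} \label{prop:excision}
The functor $U$ sends pushouts along monomorphisms to homotopy pushouts in the stable model structure.
\end{prop}
\begin{proof}
First consider a pushout of $\partial P \incl P$, decomposed as in Lemma \ref{lem:attach}. At each level, the right-hand square is a pushout along a monomorphism. For the left-hand square, let $n$ be such that $P[n]$ has non-negative shift, and choose a pinch $I^m \to P[n]$. Its composite with $P[n] \to Q[n]$ is again a pinch. Let $D \subseteq D' \subseteq \square^m$ be the unions of faces associated with these two pinches. By Lemma \ref{lem:levels}, we have an objectwise weak equivalence between the squares
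\[
\begin{tikzcd}
\partial\square^m/D \arrow[r] \arrow[d, hook] & \partial\square^m/D' \arrow[d, hook] & (\partial P)_n \arrow[r] \arrow[d, hook] & (\partial Q)_n \arrow[d, hook] \\
\square^m/D \arrow[r] & \square^m/D', & P_n \arrow[r] & Q_n,
\end{tikzcd}
\]
the first of which is a pushout along a monomorphism. So the image of our pushout is a homotopy pushout at all sufficiently high levels, hence stably.

In general, by Proposition \ref{prop:monos}, the monomorphism is a transfinite composite of cell attachments $A^\lambda \to A^{\lambda+1}$, and its pushout is a transfinite composite of attachments $X^\lambda \to X^{\lambda+1}$ of the same cells. By the first case and the pasting law, $U$ sends the square formed by these two maps to a homotopy pushout. We conclude because $U$ preserves filtered colimits, and these are homotopy colimits in $\Seq$.
\end{proof}

\begin{cor} \label{cor:unit}
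For every cofibrant object $A$ of $\Seq$, the unit $A \to U\Lambda A$ is a stable equivalence.
\end{cor}
\begin{proof}
For $A = \Fr_n \square^m_+$, the unit at level $n + r$ is the map $\square^m_+ \wedge (S^1)^{\wedge r} \to I^m[r]_0$ induced by pinching the last $r$ directions of $I^{m+r}$. It is a weak equivalence by Lemma \ref{lem:levels}.

The functor $\Lambda$ sends generating cofibrations to boundary inclusions, hence cofibrations to monomorphisms. By Proposition \ref{prop:excision}, the objects for which the unit is a stable equivalence are closed under pushouts along cofibrations. They include $*$, and are closed under filtered colimits and retracts. By induction on the dimension of $K$, they include $\Fr_n K$ for all finite pointed cubical sets $K$, and therefore all cofibrant objects.
\end{proof}

\subsection{Model category structure}

\begin{thm} \label{thm:model}
There is a proper, cofibrantly generated model structure on $\GSp$ whose weak equivalences are the stable equivalences, whose cofibrations are the monomorphisms, and whose acyclic cofibrations are generated by the open box inclusions. The adjunction $\Lambda \dashv U$ is a Quillen equivalence with the stable model structure on $\Seq$.
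\end{thm}
\begin{proof}
We apply the recognition theorem \cite[Theorem 2.1.19]{Hov99} to the boundary inclusions and the open box inclusions. Stable equivalences satisfy 2-out-of-3 and are closed under retracts, and the boundary inclusions generate the monomorphisms by Proposition \ref{prop:monos}. By adjunction, $f \colon X \to Y$ has the right lifting property against open boxes if and only if every $f_n$ is a fibration, and against boundaries if and only if every $f_n$ is an acyclic fibration. Two conditions remain to be checked.

First, transfinite composites of pushouts of open box inclusions must be stable equivalences. An open box inclusion of shift $-n \leq 0$ is the image under $\Lambda\Fr_n$ of an acyclic cofibration, so it is a stable equivalence by Corollary \ref{cor:unit}. The others are shifts of these. The condition then follows from Proposition \ref{prop:excision} and the fact that $U$ preserves filtered colimits.

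Second, if $f$ is a stable equivalence and every $f_n$ is a fibration, then every $f_n$ must be acyclic. Let $Z$ be the fibre of $f$ over $*$. Its levels are fibrant and satisfy $Z_n \cong \Omega Z_{n+1}$, so $UZ$ is an $\Omega$-spectrum. Its stable homotopy groups vanish by the long exact sequence, hence every $Z_n$ is contractible. It follows that $f_{n+1}$ is an acyclic fibration over the component of the base point of $Y_{n+1}$. A lifting problem of $\partial\square^m \incl \square^m$ against $f_n \cong \Omega f_{n+1}$ transposes to a lifting problem of $\partial\square^m_+ \wedge S^1 \incl \square^m_+ \wedge S^1$ against $f_{n+1}$. Since $\square^m_+ \wedge S^1$ is connected, the latter lies over the component of the base point, so it has a solution.

This establishes the model structure. It is left proper because all objects are cofibrant. It is right proper by the five lemma, since a fibration and its pullbacks have the same fibre.

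The functor $U$ is right Quillen for the level structure on $\Seq$, and it sends fibrant objects to stably fibrant objects. Hence it is right Quillen for the stable structure \cite[Propositions 3.1.6 and 3.3.18]{Hir03}. Since $U$ preserves and reflects weak equivalences, Corollary \ref{cor:unit} shows that the adjunction is a Quillen equivalence.
\end{proof}

\noindent We write $\Sp$ for the $\infty$-category of spectra.

\begin{thm} \label{thm:smash}
The model structure on $\GSp$ is monoidal, and its underlying monoidal $\infty$-category is $\Sp$ with the smash product. The functors $\Sigma^\infty$ and $C$ are left Quillen, where $\Ch$ has the projective model structure, and $C$ presents the functor $H\Z \wedge -$.
\end{thm}
\begin{proof}
Lemma \ref{lem:pp} gives the pushout-product axiom on generators, and the unit is cofibrant. The underlying $\infty$-category $\mathcal{M}$ is therefore presentably monoidal \cite[Example 4.1.7.6]{HA}. By Theorem \ref{thm:model}, $\Lambda$ induces an equivalence $\Sp \simeq \mathcal{M}$ that sends the sphere spectrum to the unit.

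Now $\Sp$ is an idempotent algebra in presentable $\infty$-categories, whose modules are the stable ones \cite[Proposition 4.8.2.18]{HA}. So there is a colimit-preserving monoidal functor $\Sp \to \mathcal{M}$. A colimit-preserving functor $\Sp \to \mathcal{M}$ is determined by its value on the sphere spectrum \cite[Corollary 1.4.4.6]{HA}, so this functor agrees with the one induced by $\Lambda$, and is an equivalence.

The functor $\Sigma^\infty = \Lambda\Fr_0$ is left Quillen. The functor $C$ sends boundary inclusions to attachments of one free generator, and open box inclusions to attachments of two free generators with acyclic quotient, so it is left Quillen. It sends the unit to $\Z$, which identifies its derived functor by the same universal property.
\end{proof}

\noindent Together with Proposition \ref{prop:monoidal} and Theorem \ref{thm:cells}, this completes the proof of the main theorem. Since all objects are cofibrant, $\wedge$ and $C$ preserve all weak equivalences.

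\begin{cor}
Every associative ring spectrum is equivalent to a monoid $R$ in $\GSp$. The dg ring $C(R)$ is a model of $H\Z \wedge R$, and has a basis in which the product of any two basis elements is a basis element or zero.
\end{cor}
\begin{proof}
In a combinatorial monoidal model category whose objects are all cofibrant, every associative algebra in the underlying $\infty$-category is equivalent to a monoid \cite[Theorem 4.1.8.4]{HA}. The product of the classes of two cells $x, y$ of $R$ is the class of the image of $x \wedge y$ under multiplication, so Theorem \ref{thm:cells} applies.
\end{proof}

\noindent Next, we justify the description of Gray spectra as sequential spectra, by showing that the Gray spaces of Remark \ref{rmk:spaces} deserve their name.

\begin{prop} \label{prop:spaces}
Gray spaces have a monoidal model structure whose cofibrations are the monomorphisms, and whose weak equivalences and fibrations are created by $X \mapsto X_0$. The left adjoint of this functor is a strong monoidal Quillen equivalence from $\cSet_*$.
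\end{prop}
\begin{proof}
All shapes now have non-negative shift, so the proof of Proposition \ref{prop:excision} applies at level $0$, and shows that $X \mapsto X_0$ sends pushouts along monomorphisms to homotopy pushouts. The unit is a weak equivalence on $\square^m_+$ by Lemma \ref{lem:levels}, hence on all pointed cubical sets by the induction of Corollary \ref{cor:unit}. This gives the first condition in the proof of Theorem \ref{thm:model}, while the second holds by definition. The right adjoint creates weak equivalences, so the adjunction is a Quillen equivalence. The model structure is monoidal by Lemma \ref{lem:pp}.
\end{proof}

\noindent We conclude by showing that the lack of symmetry is forced. The obstruction is in the spirit of Lewis's theorem \cite{Lew91}, and rests on a classical computation with the $J$-homomorphism.

\begin{prop} \label{prop:nobraid}
Let $\mathbf{M}$ be a combinatorial braided monoidal model category whose objects are all cofibrant. Suppose that its underlying $\infty$-category is equivalent to $\Sp$, with the unit corresponding to the sphere spectrum. Then no object that represents the circle is invertible in $\mathbf{M}$. In particular, $\GSp$ has no braiding.
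\end{prop}
\begin{proof}
The product of $\mathbf{M}$ preserves weak equivalences, so its localisation is $E_2$-monoidal. As in the proof of Theorem \ref{thm:smash}, the localisation is equivalent to $\Sp$ as an $E_2$-monoidal $\infty$-category. Passing to invertible objects and delooping twice gives a map $B^2\Pic(\mathbf{M}) \to B^2\Pic(\Sp)$.

An invertible object representing the circle gives a class in $\pi_2 B^2\Pic(\mathbf{M})$. Its composite with $\eta^2 \colon S^4 \to S^2$ is null, because $\Pic(\mathbf{M})$ is an ordinary groupoid. Hence $[S^1] \cdot \eta^2 = 0$ in the Picard spectrum of $\Sp$. On the other hand, the $J$-homomorphism is a map from $ko$ to this spectrum that sends $1$ to $[S^1]$. So $[S^1] \cdot \eta^2$ is the image of the generator $\eta^2$ of $\pi_2 ko \cong \pi_1 O$ in $\pi_2\Pic(\Sp) \cong \pi_1^s$. This image is the Hopf class, which is not zero.
\end{proof}

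\begin{comm}
By (\ref{eq:half}), the object $L^2$ does commute with every Gray spectrum, and its commutation with itself is the identity. This agrees with Lurie's theorem \cite{Lur15} that the even spheres define an $E_2$-map $\Z \to \Pic(\Sp)$.
\end{comm}

\end{document}
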